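\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fc}{f^{\circ}}

\title{Clustering in unit-distance avoiding sets from a single triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser's problem asks for the largest density of a planar set in which the distance $1$ never occurs. Cohen and Mani proved that sets of nearly this density contain more pairs at distance $1.96$ than a random set does, and that typical unit-distance avoiding sets have the same property.

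We give short proofs of both theorems. The first follows from one equilateral triangle and the nonnegativity of one explicit sum of four Bessel functions, which we verify from a printed table of fifty values. The second follows by maximizing entropy, without graph containers.
\end{abstract}

\section{Introduction}

A set $A\subset\R^2$ is \emph{$1$-avoiding} if no two of its points are at distance $1$. A question of Moser from the 1960s asks for $m_1(\R^2)$, the supremum of the upper densities of measurable $1$-avoiding sets. It is known that
\[
0.22936\le m_1(\R^2)\le 0.2470 .
\]
The lower bound is due to Croft~\cite{Cro67}, and the upper bound to Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ24}.

Croft's set is a lattice of trimmed discs whose centers are a little less than $2$ apart, so it has many pairs of points at distance close to $2$. Cohen and Mani~\cite{CM25} showed that every $1$-avoiding set of comparable density shares this feature. Their result is stated in terms of pair correlations.

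\begin{defn}
Let $A\subset\R^2$ be measurable and \emph{periodic}, that is, invariant under $K\Z^2$ for some $K>0$. Write $\delta(A)$ for its density. The \emph{pair correlation function} $\fc(r;A)$ is the average of $\delta(A\cap(A-x))$ over the circle $|x|=r$. When $\delta(A)>0$ we put
\[
s(r;A)=\frac{\fc(r;A)}{\delta(A)^2}.
\]
\end{defn}

Thus $s(1;A)=0$ if $A$ is $1$-avoiding, while $s(r;A)>1$ means that the distance $r$ is more frequent in $A$ than in a random set of the same density. The second assertion below is the main theorem of Cohen and Mani~\cite[Theorem 1.3]{CM25}, with an explicit constant.

\begin{thm}\label{t:main}
Every periodic measurable set $A\subset\R^2$ of positive density satisfies
\begin{equation}\label{e:main}
157\,s(1;A)+57\,s(1.96;A)\ \ge\ 236-\frac{41}{\delta(A)} .
\end{equation}
In particular, let $\gamma=10^{-4}$. If $s(1;A)\le\gamma$ and $\delta(A)\ge m_1(\R^2)-\gamma$, then
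\[
s(1.96;A)>1.001>1+\gamma .
\]
The density hypothesis can be weakened to $\delta(A)\ge 0.2292$.
\end{thm}

The proof in~\cite{CM25}, which is the only earlier one we know, uses the linear programming method of Oliveira and Vallentin~\cite{OV10}, as developed in~\cite{KMOR16,AM22}. It combines thirteen subgraph constraints with five instances of the triple correlation constraint of Ambrus and Matolcsi~\cite{AM22}. A solver produces a witness function with twenty-one coefficients, and its sign is checked at two million points.

We use the same Fourier method, but only one geometric constraint. It is the triangle inequality of~\cite{OV10}, with the error term given in~\cite[Lemma 2]{AM22}, and its proof takes three lines. What is new is that a single well-placed triangle is enough. The witness function is then small enough that the whole verification can be printed. A finite numerical check remains, namely the fifty values in Table~\ref{tab}.

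We also reprove the theorem on typical sets~\cite[Theorem 1.4]{CM25}. For positive integers $K$ and $N$, a \emph{grid set} is a $K\Z^2$-periodic union of closed squares of the grid $\frac1N\Z^2$.

\begin{thm}\label{t:typical}
For every sufficiently large integer $K$ there is $c>0$ such that the following holds for all $N>N_0(K)$. A uniformly random $1$-avoiding grid set $A$ satisfies $s(1.96;A)>1.001$ with probability at least $1-e^{-cN^2}$.
\end{thm}

Cohen and Mani derive this from an iterated container lemma, supersaturation and a concentration inequality. We replace these three steps by an entropy count, in the way that Hatami, Janson and Szegedy~\cite{HJS18} describe typical graphs in a hereditary class.

\subsection*{Outline}
In \S\ref{s:prelim} we fix notation and prove three short preliminary lemmas. In \S\ref{s:entropy} we deduce Theorem~\ref{t:typical} from Theorem~\ref{t:main}. In \S\ref{s:triangle} we prove Theorem~\ref{t:main}. That section uses only \S\ref{s:notation} and Croft's bound, and can be read first. In \S\ref{s:obs} we explain the role of the triangle.

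\section{Preliminaries}\label{s:prelim}

\subsection{Notation}\label{s:notation}
We identify $K\Z^2$-periodic sets and functions with sets and functions on $\TT_K^2=\R^2/K\Z^2$. The symbol $\fint$ denotes an average, taken over $\TT_K^2$ unless another domain is shown. For measurable $\varphi\colon\TT_K^2\to[0,1]$ and $\xi\in\frac{2\pi}{K}\Z^2$, set
\[
\delta(\varphi)=\fint\varphi,\qquad
\widehat\varphi(\xi)=\fint\varphi(y)e^{-i\xi\cdot y}\,dy,\qquad
f(x;\varphi)=\fint\varphi(y)\varphi(y+x)\,dy .
\]
Let $\fc(r;\varphi)$ be the average of $f(x;\varphi)$ over $|x|=r$. For $\varphi=\ind_A$ this agrees with the notation of the introduction.

By Parseval's identity, $f(x;\varphi)=\sum_\xi|\widehat\varphi(\xi)|^2e^{i\xi\cdot x}$. The series converges absolutely, so $f$ is continuous in $x$. Averaging over a circle gives
\begin{equation}\label{e:fourier}
\fc(r;\varphi)=\sum_{\xi}|\widehat\varphi(\xi)|^2J_0(r|\xi|),
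\end{equation}
where
\[
J_0(x)=\fint_0^{2\pi}e^{ix\cos\theta}\,d\theta=\sum_{k\ge0}\frac{(-x^2/4)^k}{(k!)^2}
\]
is the Bessel function. We use the following classical facts; see~\cite[Chapter 9]{AS64} and, for (B3), \cite[\S7.31]{Sze75}.
\begin{itemize}
\item[(B1)] $J_0(x)\ge0$ for $0\le x\le 2.4$. For all $x\ge0$ we have $J_0(x)\ge-0.403$ and $J_0(x)\ge1-x^2/4$.
\item[(B2)] For $r>0$, the function $u_r(t)=\sqrt t\,J_0(rt)$ satisfies Bessel's equation in the form
\[
u_r''=-\Bigl(r^2+\frac1{4t^2}\Bigr)u_r\qquad(t>0).
\]
\item[(B3)] $|J_0(x)|\le\sqrt{2/(\pi x)}$ for $x>0$. Equivalently, $|u_r|\le\sqrt{2/(\pi r)}$.
\end{itemize}

\subsection{Approximation}
Let $m_K$ be the supremum of $\delta(B)$ over measurable $B\subset\TT_K^2$ with $\fc(1;B)=0$.

\begin{lemma}[Croft~\cite{Cro67}]\label{l:croft}
We have $m_1(\R^2)>0.2293$, and $m_K>0.2293$ for all large $K$.
\end{lemma}
\begin{proof}
Put $x=\cos(\pi/12)$ and take the triangular lattice of spacing $1+x$. At each lattice point, intersect the open disc of radius $1/2$ with the open regular hexagon of width $x$ whose sides are perpendicular to the shortest lattice vectors. Two points of one piece are less than $1$ apart. Neighboring pieces are separated by a closed strip of width $1$, and all other pairs of pieces have centers more than $2$ apart. So the union is $1$-avoiding. Each piece has area $\frac\pi4-\frac64\bigl(\frac\pi{12}-\frac14\bigr)=\frac{\pi+3}8$, and the density is
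\[
\frac{\pi+3}{4\sqrt3\,(1+x)^2}=0.22936\ldots.
\]
Intersecting this set with $(0,K-1)^2$ and repeating it with period $K\Z^2$ gives a $1$-avoiding set whose density tends to the same value as $K\to\infty$.
\end{proof}

From here until the end of \S\ref{s:entropy}, $K$ is a fixed integer and $n=(NK)^2$ is the number of grid squares in $\TT_K^2$. The use of density points in the next proof goes back to Falconer~\cite{Fal81}.

\begin{lemma}\label{l:lower}
If $\theta<m_K$ and $N$ is large, there are at least $2^{\theta n}$ grid sets that are $1$-avoiding.
\end{lemma}
\begin{proof}
Choose $B$ with $\fc(1;B)=0$ and $\delta(B)>\theta$. Since $f(\,\cdot\,;B)$ is continuous and nonnegative, it vanishes on the whole unit circle. If $y$ and $y+x$ are Lebesgue density points of $B$, then $f(x;B)>0$. Hence the density points of $B$ form a $1$-avoiding set.

Choose a compact set $C\subset\TT_K^2$ of density points with $\delta(C)>\theta$. By compactness, the distances in the periodic lift of $C$ miss a neighborhood of $1$. For large $N$, the union of the grid squares meeting $C$ is therefore $1$-avoiding. There are at least $\theta n$ such squares in $\TT_K^2$, and every subfamily of them gives a $1$-avoiding grid set.
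\end{proof}

\subsection{Compactness}
Let $X=\{\varphi\in L^2(\TT_K^2):0\le\varphi\le1\}$ with the weak topology. This set is bounded, closed and convex, hence compact. The following observation comes from the work of Bourgain~\cite{Bou86} and Bukh~\cite{Buk08}, and is also used in~\cite{CM25}.

\begin{lemma}\label{l:cont}
For each $r>0$, the map $\varphi\mapsto\fc(r;\varphi)$ is continuous on $X$.
\end{lemma}
\begin{proof}
Each term of \eqref{e:fourier} is continuous on $X$. The series converges uniformly on $X$, because $\sum_\xi|\widehat\varphi(\xi)|^2\le1$ and $J_0(r|\xi|)\to0$ as $|\xi|\to\infty$.
\end{proof}

\section{Entropy lemma}\label{s:entropy}

Logarithms in this section are to base $2$. The \emph{entropy} of $\varphi\in X$ is
\[
H(\varphi)=-\fint\bigl(\varphi\log\varphi+(1-\varphi)\log(1-\varphi)\bigr),
\]
with $0\log0=0$. The next lemma is the usual large deviation upper bound on a compact set; see~\cite{DZ98}, and~\cite{AZ16} for lattice gases in the weak topology. We include the proof.

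\begin{lemma}\label{l:upper}
Let $Z\subset X$ be closed, and suppose that $H(\varphi)<m$ for every $\varphi\in Z$. Then there are $\theta<m$ and $M$ such that, for every $N$, at most $M2^{\theta n}$ grid sets have their indicator in $Z$.
\end{lemma}
\begin{proof}
Fix $\varphi\in Z$. For $0<\eta<1/2$, put $p=\eta+(1-2\eta)\varphi$ and
\[
L(\psi)=-\fint\bigl(\psi\log p+(1-\psi)\log(1-p)\bigr).
\]
Since $\eta\le p\le1-\eta$, the functional $L$ is continuous on $X$. Since $p\ge(1-2\eta)\varphi$ and $1-p\ge(1-2\eta)(1-\varphi)$, we have $L(\varphi)\le H(\varphi)-\log(1-2\eta)$. So we can choose $\eta$ and $\theta_\varphi$ with $L(\varphi)<\theta_\varphi<m$. Then $U_\varphi=\{L<\theta_\varphi\}$ is an open neighborhood of $\varphi$.

Summing over all grid sets $A$ and applying Jensen's inequality on each grid square $Q$, we get
\[
\sum_A2^{-nL(\ind_A)}
=\prod_Q\Bigl(2^{\fint_Q\log p}+2^{\fint_Q\log(1-p)}\Bigr)
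\le\prod_Q\Bigl(\fint_Qp+\fint_Q(1-p)\Bigr)=1 .
\]
Hence $U_\varphi$ contains at most $2^{\theta_\varphi n}$ indicators of grid sets. Cover the compact set $Z$ by finitely many of the $U_\varphi$, let $M$ be their number, and let $\theta$ be the largest of the corresponding $\theta_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
By Lemma~\ref{l:croft} we may assume $m_K>0.2293$. The set
\[
Z=\bigl\{\varphi\in X:\ \fc(1;\varphi)=0,\ \ \fc(1.96;\varphi)\le1.001\,\delta(\varphi)^2\bigr\}
\]
is closed by Lemma~\ref{l:cont}. It contains the indicator of every $1$-avoiding grid set for which the conclusion fails, including the empty set.

We claim that $H(\varphi)<m_K$ for every $\varphi\in Z$. Let $B=\{\varphi>0\}$. The condition $\fc(1;\varphi)=0$ says that $\varphi(y)\varphi(y+x)=0$ for almost every pair $(y,x)$ with $|x|=1$, so $\fc(1;B)=0$. The binary entropy function vanishes at $0$ and is at most $1$, with equality only at $1/2$. Therefore
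\[
H(\varphi)\le\delta(B)\le m_K ,
\]
and $H(\varphi)=m_K$ would force $\varphi=\frac12\ind_B$ and $\delta(B)=m_K$. In that case Theorem~\ref{t:main} would give
\[
\frac{\fc(1.96;\varphi)}{\delta(\varphi)^2}=s(1.96;B)>1.001,
\]
contrary to $\varphi\in Z$. This proves the claim.

By Lemma~\ref{l:upper}, the conclusion fails for at most $M2^{\theta n}$ sets, where $\theta<m_K$. Fix $\theta'\in(\theta,m_K)$. By Lemma~\ref{l:lower}, for large $N$ the probability of failure is at most $M2^{-(\theta'-\theta)K^2N^2}$.
\end{proof}

The same proof applies if one samples from all grid sets with $\fc(1;A)=0$.

\section{Excess pair correlation via one triangle}\label{s:triangle}

Let $A$ be a periodic measurable set, and abbreviate $\delta=\delta(A)$ and $\fc(r)=\fc(r;A)$. The points
\[
x_1=(0.3,\,0),\qquad x_2=\bigl(0.3+\tfrac{\sqrt3}2,\,\tfrac12\bigr),\qquad x_3=\bigl(0.3+\tfrac{\sqrt3}2,\,-\tfrac12\bigr)
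\]
form an equilateral triangle of side $1$. Their distances from the origin are $0.3$, $b$ and $b$, where
\[
b=\sqrt{1.09+0.3\sqrt3}=1.268706\ldots.
\]

\begin{lemma}\label{l:triangle}
We have $\fc(0.3)+2\fc(b)\le\delta+3\fc(1)$.
\end{lemma}
\begin{proof}
Given a point $y$ and a rotation $\rho$ about the origin, let $k$ be the number of $i$ with $y+\rho x_i\in A$. Since $k\le1+\binom k2$, we have $\ind_A(y)\,k\le\ind_A(y)+\binom k2$. Average this over $y\in\TT_K^2$ and over $\rho$.
\end{proof}

Our witness function is
\begin{equation}\label{e:W}
W(t)=0.22+J_0(t)+0.57\,J_0(1.96t)+0.19\bigl(J_0(0.3t)+2J_0(bt)\bigr).
\end{equation}

\begin{lemma}\label{l:W}
We have $W(t)\ge0$ for all $t\ge0$.
\end{lemma}

We prove this in \S\ref{s:verify}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $W(0)=2.36$, $\widehat{\ind_A}(0)=\delta$ and $\sum_\xi|\widehat{\ind_A}(\xi)|^2=\delta$. Applying Lemma~\ref{l:W}, then \eqref{e:fourier}, then Lemma~\ref{l:triangle}, we obtain
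\begin{align*}
2.36\,\delta^2&\le\sum_\xi|\widehat{\ind_A}(\xi)|^2\,W(|\xi|)\\
&=0.22\,\delta+\fc(1)+0.57\fc(1.96)+0.19\bigl(\fc(0.3)+2\fc(b)\bigr)\\
&\le0.41\,\delta+1.57\fc(1)+0.57\fc(1.96).
\end{align*}
Multiplying by $100/\delta^2$ gives \eqref{e:main}.

If $\delta\ge m_1(\R^2)-10^{-4}$, then $\delta\ge0.2292$ by Lemma~\ref{l:croft}, and so $41/\delta<178.9$. If also $s(1;A)\le10^{-4}$, then \eqref{e:main} gives
\[
57\,s(1.96;A)>236-178.9-0.02=57.08>57\cdot1.001.\qedhere
\]
\end{proof}

\subsection{Verification of the witness function}\label{s:verify}

\begin{proof}[Proof of Lemma~\ref{l:W}]
\emph{The range $0\le t\le2.4$.} By (B1) we have $J_0(t)\ge0$ and $J_0(0.3t)\ge0.87$, so
\[
W(t)\ge0.22+0.19\cdot0.87-(0.57+0.38)\cdot0.403>0 .
\]

\emph{The range $t\ge58$.} In the notation of (B2), put
\[
G(t)=\sqrt t\,W(t)=0.22\sqrt t+u_1(t)+0.57\,u_{1.96}(t)+0.19\,u_{0.3}(t)+0.38\,u_b(t).
\]
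By (B3), the last four terms are bounded in absolute value by
\[
0.798,\qquad0.325,\qquad0.277,\qquad0.270
\]
respectively. These bounds add up to $1.67<0.22\sqrt{58}$, so $G(t)>0$ for $t\ge58$.

\emph{The range $2.4\le t\le58$.} The same four bounds, together with (B2) and the concavity of $\sqrt t$, give
\begin{equation}\label{e:second}
G''(t)\le0.798+0.325\cdot1.96^2+0.277\cdot0.3^2+0.270\,b^2+\frac{1.67}{4\cdot2.4^2}<2.6 .
\end{equation}
Table~\ref{tab} lists points $2.4=t_1<\dots<t_{50}=58$, lower bounds $w_j\le1000\,W(t_j)$, and radii $R_j$. The entries satisfy
\[
1.3\,R_j^2\le\sqrt{t_j}\,\frac{w_j}{1000}\le G(t_j)
\qquad\text{and}\qquad
t_{j+1}-t_j\le R_j+R_{j+1}.
\]
By the second condition, there is a point $\tau\in[t_j,t_{j+1}]$ within $R_j$ of $t_j$ and within $R_{j+1}$ of $t_{j+1}$. By the first, the function $G(t)-1.3(t-\tau)^2$ is nonnegative at $t_j$ and at $t_{j+1}$. It is concave by \eqref{e:second}, so it is nonnegative on all of $[t_j,t_{j+1}]$. Hence $G\ge0$ on each of these intervals.
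\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrrrrrr|}
\hline
$t_j$ & 2.4 & 2.9 & 3.2 & 3.5 & 3.8 & 4.05 & 4.2 & 4.35 & 4.5 & 5\\
$w_j$ & 131 & 31 & 23 & 23 & 17 & 8 & 5 & 4 & 10 & 95\\
$R_j$ & 0.39 & 0.20 & 0.17 & 0.18 & 0.15 & 0.11 & 0.08 & 0.08 & 0.12 & 0.40\\
\hline
$t_j$ & 6.5 & 8 & 8.9 & 9.4 & 10.2 & 10.9 & 11.25 & 11.6 & 12.5 & 14\\
$w_j$ & 673 & 219 & 23 & 54 & 89 & 25 & 6 & 25 & 243 & 302\\
$R_j$ & 1.14 & 0.69 & 0.22 & 0.35 & 0.46 & 0.25 & 0.12 & 0.25 & 0.81 & 0.93\\
\hline
$t_j$ & 15 & 16 & 16.9 & 17.4 & 17.8 & 19 & 21 & 22.5 & 23.5 & 25.5\\
$w_j$ & 122 & 106 & 44 & 7 & 25 & 386 & 279 & 117 & 130 & 493\\
$R_j$ & 0.60 & 0.57 & 0.37 & 0.14 & 0.28 & 1.13 & 0.99 & 0.65 & 0.69 & 1.38\\
\hline
$t_j$ & 27.5 & 28.5 & 29.5 & 31 & 33 & 34.5 & 35.5 & 37 & 39 & 41\\
$w_j$ & 134 & 70 & 153 & 217 & 253 & 71 & 140 & 130 & 377 & 138\\
$R_j$ & 0.73 & 0.53 & 0.79 & 0.96 & 1.05 & 0.56 & 0.80 & 0.77 & 1.34 & 0.82\\
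\hline
$t_j$ & 42 & 44 & 46 & 48 & 49 & 51 & 53 & 54.5 & 56 & 58\\
$w_j$ & 160 & 310 & 324 & 117 & 205 & 344 & 78 & 137 & 200 & 291\\
$R_j$ & 0.89 & 1.25 & 1.29 & 0.78 & 1.05 & 1.37 & 0.66 & 0.88 & 1.07 & 1.30\\
\hline
\end{tabular}
\caption{Lower bounds $w_j\le1000\,W(t_j)$ and radii $R_j$ for the proof of Lemma~\ref{l:W}.}
\label{tab}
\end{table}

Each $w_j$ is checked by inserting four values of $J_0$ into \eqref{e:W}, and five decimal places are enough. For example, at $t=4.2$ the four values, in the order of \eqref{e:W}, are $-0.37656$, $0.11391$, $0.64079$ and $-0.06592$. They give $W(4.2)\approx0.00507$.

\section{More observations}\label{s:obs}

Nothing in this section is needed for the proofs.

Some geometric constraint is necessary for this method. Without Lemma~\ref{l:triangle}, a witness would have the form $a+J_0(t)+cJ_0(1.96t)$. At $t_*=4.415\ldots$, the number $1.96t_*$ is the third positive zero of $J_0$, and $J_0(t_*)<-0.339$. Nonnegativity therefore requires $a>0.339$, whatever $c$ is. Such a witness forces $s(1.96;A)>1$ for $1$-avoiding sets only when $\delta(A)>a/(1+a)>0.253$, and no $1$-avoiding set is that dense.

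The triangle is placed to deal with this one frequency. The origin is close to one vertex, which keeps $J_0(0.3t_*)$ large. The other two vertices are far enough away that $bt_*$ lies just beyond the second positive zero of $J_0$, so they do not cancel this gain. The threshold drops from $0.253$ to $41/179=0.22905\ldots$, just below the density of Croft's set.

\end{document}
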